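\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\exal}{\operatorname{exal}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
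\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\md}{\text{-mod}}

\begin{document}

\title[Deformations of sheaves of algebras: a short proof]
{Deformations of quasicoherent sheaves of algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lunts ([L]) computed the square zero extensions of an admissible
quasicoherent sheaf of algebras on a quasiprojective scheme $X$ by means of
cohomology on $X$ and $X\times X$. We give a short proof of his theorem,
over any field. It uses one pushout of bimodules and one exact adjoint
functor, in place of the Gerstenhaber--Schack double complex and
Bernstein's theorem on derived categories. We also obtain a short proof of
his application: induced deformations of the sheaf of differential
operators on a flag variety are trivial.
\end{abstract}

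\maketitle

\section{Introduction}

Let $X$ be a quasiprojective scheme over a field $k$, let $\cA_X$ be a sheaf
of $k$-algebras on $X$, and let $\cM_X$ be an $\cA_X$-bimodule. The square
zero extensions of $\cA_X$ by $\cM_X$ form a vector space
$\exal(\cA_X,\cM_X)$. For $\cM_X=\cA_X$ this is the space of first order
deformations of $\cA_X$.

Gerstenhaber and Schack ([GS]) computed the analogous space for presheaves,
and Lunts ([L]) carried their answer over to quasicoherent sheaves. To state
his result, put $Y=X\times X$ and let $\cU$ be the poset of affine open
subsets of $X$. A subscript $\cU$ denotes restriction to $\cU$. An
\emph{admissible pair} $(\cA_X,\cM_X)$ of quasicoherent sheaves (Section 3)
determines a sheaf of algebras $\cA^e_Y$ on $Y$ and $\cA^e_Y$-modules
$\tilde\cA_Y$, $\tilde\cM_Y$. Put $\cA^e_\cU=\cA_\cU\otimes_k\cA_\cU^o$.

\begin{mainthm}[{[L], 5.1--5.4}]
Let $(\cA_X,\cM_X)$ be an admissible pair.

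{\rm (i)} $\exal(\cA_X,\cM_X)=\exal(\cA_\cU,\cM_\cU)$.

{\rm (ii)} The functor $j_Y^*:\cA^e_Y\md\to\cA^e_\cU\md$ given by
$(j_Y^*\cF)(U)=\cF(U\times U)$ has a derived functor which is fully faithful
on bounded complexes with quasicoherent cohomology. In particular
$$\Ext^n_{\cA^e_Y}(\tilde\cA_Y,\tilde\cM_Y)=
\Ext^n_{\cA^e_\cU}(\cA_\cU,\cM_\cU)\quad\text{for all }n.$$

{\rm (iii)} $H^n(X,\cM_X)=H^n(\cU,\cM_\cU)$ for all $n$.

{\rm (iv)} There is a natural exact sequence
\begin{multline*}
\Ext^1_{\cA^e_Y}(\tilde\cA_Y,\tilde\cM_Y)\to H^1(X,\cM_X)\to
\exal(\cA_X,\cM_X)\\
\to\Ext^2_{\cA^e_Y}(\tilde\cA_Y,\tilde\cM_Y)\to H^2(X,\cM_X).
\end{multline*}
If $\cM_X$ is symmetric, its last three terms form a short exact sequence.
\end{mainthm}

The proof in [L] starts from the simplicial bar resolution of [GS] and the
description of extensions by cocycles. It obtains (ii) from Bernstein's
comparison of two derived categories of quasicoherent modules, followed by a
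reduction to the affine case. It proves (iii) by a separate argument with
the simplicial resolution.

We replace all of this by two observations.

\begin{itemize}
\item For a presheaf of algebras $A$, the algebra extensions of $A$ are the
bimodule extensions of $\Omega=\ker(A\otimes A\to A)$. So (iv) is the long
exact sequence of $\Ext$ for $0\to\Omega\to A\otimes A\to A\to0$.
\item Restriction of sheaves to a covering has a left adjoint. In the cases
we need, a look at stalks shows that this adjoint is exact. This gives (ii)
and (iii) together.
\end{itemize}

Apart from elementary sheaf theory and homological algebra, the proof of the
Main Theorem uses only Serre's theorem that a quasicoherent sheaf on an
affine scheme has no higher cohomology. No result of [L] or [GS] is assumed.

In the last section we reprove the application to flag varieties ([L],
Theorem 9.11). We apply the Main Theorem to the pair $(\cO_X,D_X)$, where
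[L] applies it to $(D_X,D_X)$. This removes Kashiwara's theorem, the
Riemann--Hilbert correspondence, and the description of the deformations of
$D_X$ by line bundles. The argument works whenever
$H^1(X,D_X)=H^2(X,\cO_X)=0$.

Let us mention related work. A sequence of the shape (iv) goes back to Gray
([Gr]). For $\cA_X=\cO_X$ the isomorphism in (ii) is due to Swan ([S]), and
Lowen and Van den Bergh ([LV]) treat quasicompact separated schemes. In
[RVN] restriction to an affine covering is studied through its \emph{right}
adjoint, a \v{C}ech complex. Hinich ([H]) derives a version of (iv) in
characteristic zero from a model structure on presheaves of algebras.

The tools we use are standard, and what we offer is the shorter route. The
role of $\Omega$ is classical (see [CQ], and [Ga] for sheaves), and the two
constructions of Proposition 2.1 appear for algebras in the notes [Ra] and
[Z]. The short proof of (i) is that of [L], where the exactness of
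sheafification is also used for (iii). Steps 2 and 3 of Theorem 6.2 adapt
Lemmas 9.6 and 9.7 of [L]. The condition $H^1(X,D_X)=0$ plays a similar role
in Yekutieli's global trivialization of star products ([Y], Theorem 1.13).

\section{Preliminaries on extensions of algebras}

Algebras are associative and unital over $k$, modules are left modules, and
$\otimes$ means $\otimes_k$. In this section $\cU$ is any poset, $A$ is a
presheaf of algebras on $\cU$, and $M$ is an $A$-bimodule, that is, a module
over $A^e=A\otimes A^o$. We write $k_\cU$ for the constant presheaf and put
$H^n(\cU,M)=\Ext^n_{k_\cU}(k_\cU,M)$.

An \emph{algebra extension} of $A$ by $M$ is an exact sequence
$$0\to M\to B\xrightarrow{\ \epsilon\ }A\to0,$$
where $\epsilon$ is a homomorphism of presheaves of algebras and $B$ acts on
both sides of the ideal $M$ through $\epsilon$. The isomorphism classes form
a vector space $\exal(A,M)$ under the Baer operations. The same definition
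applies to sheaves. A morphism of extensions is required to be the identity
on both ends, so it is an isomorphism.

Let $\Omega$ be the kernel of the multiplication $A\otimes A\to A$, and let
$d:A\to\Omega$ be the derivation $da=a\otimes1-1\otimes a$.

\begin{prop}
There is a natural isomorphism $\exal(A,M)=\Ext^1_{A^e}(\Omega,M)$.
\end{prop}

\begin{proof}
All constructions below commute with restriction maps, so we write them as
for a single algebra.

Given a bimodule extension $0\to M\to E\xrightarrow{\pi}\Omega\to0$, put
$$B(E)=\{(a,e)\in A\oplus E\mid da=\pi e\},\qquad
(a,e)(a',e')=(aa',ae'+ea').$$
This is an algebra extension of $A$ by $M$.

Given an algebra extension $B$, let $K$ be the kernel of the map
$B\otimes A\to A$, $b\otimes a\mapsto\epsilon(b)a$. Since $k$ is a field,
$$0\to M\otimes A\to K\to\Omega\to0$$
is an exact sequence of $(B,A)$-bimodules. Push it out along the surjection
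$M\otimes A\to M$, $m\otimes a\mapsto ma$. We get an extension
$0\to M\to E(B)\to\Omega\to0$, in which $E(B)$ is a quotient of $K$. For
$m\in M$ and $\sum b_i\otimes a_i\in K$, the element $\sum mb_i\otimes a_i$
lies in $M\otimes A$ and has image $m\sum\epsilon(b_i)a_i=0$ in $M$. So $M$
kills $E(B)$, and $E(B)$ is an $A$-bimodule.

These constructions are mutually inverse. First, the map
$$\delta:B\to E(B),\qquad \delta b=[\,b\otimes1-1\otimes\epsilon(b)\,],$$
is a derivation which lifts $d$ and is the identity on $M$. Hence
$(\epsilon,\delta):B\to B(E(B))$ is a morphism of extensions. Second, for
$B=B(E)$ consider the map
$$K\to E,\qquad \sum(a_i,e_i)\otimes a_i'\mapsto\sum e_ia_i'.$$
Because $\sum a_ia_i'=0$, it is a map of $(B,A)$-bimodules, and
$\pi(\sum e_ia_i')=\sum(da_i)a_i'=\sum a_i\otimes a_i'$. On $M\otimes A$ it
is the multiplication. So it induces a morphism of extensions
$E(B(E))\to E$.

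Finally, $E\mapsto B(E)$ commutes with pushouts in $M$ and takes fibre
products over $\Omega$ to fibre products over $A$. So the bijection is
natural and linear.
\end{proof}

\begin{cor}
There is a natural long exact sequence
$$\cdots\to\Ext^n_{A^e}(A,M)\xrightarrow{\rho}H^n(\cU,M)\to
\Ext^n_{A^e}(\Omega,M)\to\Ext^{n+1}_{A^e}(A,M)\to\cdots,$$
in which $\Ext^1_{A^e}(\Omega,M)=\exal(A,M)$. If $M$ is symmetric, that is,
$am=ma$ identically, then $\rho$ is surjective for every $n$.
\end{cor}

\begin{proof}
Let $M\to I^\bullet$ be an injective resolution over $A^e$. It is also an
injective resolution over $k_\cU$, because the forgetful functor has the
exact left adjoint $A^e\otimes(-)$. Hence $\Ext^n_{A^e}(A^e,M)=H^n(\cU,M)$.
Now apply $\Ext_{A^e}(-,M)$ to $0\to\Omega\to A^e\to A\to0$.

A symmetric bimodule $M$ is a module over the largest commutative quotient
$\bar A$ of $A$. Let $M\to J^\bullet$ be an injective resolution over
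$\bar A$. It consists of symmetric bimodules and, as above, it is an
injective resolution over $k_\cU$. Choose an $A^e$-linear map of resolutions
$J^\bullet\to I^\bullet$. The composition
$$\Hom_{k_\cU}(k_\cU,J^\bullet)=\Hom_{A^e}(A,J^\bullet)\to
\Hom_{A^e}(A,I^\bullet)\to\Hom_{k_\cU}(k_\cU,I^\bullet)$$
is then a quasi-isomorphism. Its last arrow induces $\rho$, so $\rho$ is
surjective.
\end{proof}

\section{Admissible sheaves of algebras and bimodules}

A \emph{quasicoherent sheaf of algebras} on a scheme $Z$ is a sheaf of
algebras $\cR$ together with a homomorphism $\cO_Z\to\cR$ under which $\cR$
is a quasicoherent left $\cO_Z$-module. The image of $\cO_Z$ need not be
central. Let $\mu(\cR)$ be the category of $\cR$-modules which are
quasicoherent over $\cO_Z$.

Let $W\subset Z$ be an affine open subset and $z\in W$. Then
$\cR_z=\cO_{Z,z}\otimes_{\cO(W)}\cR(W)$ as a right $\cR(W)$-module. So for
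every $\cR(W)$-module $P$ we have
\begin{equation}\label{stalk}
\cR_z\otimes_{\cR(W)}P=\cO_{Z,z}\otimes_{\cO(W)}P.
\end{equation}
Thus $\cR_z$ is flat over $\cR(W)$. Also, the $\cR|_W$-module
$P^\sim=\cR|_W\otimes_{\cR(W)}P$ is, over $\cO_W$, the usual quasicoherent
sheaf attached to $P$.

From now on $X$, $Y$ and $\cU$ are as in the introduction. Since $X$ is
quasiprojective, it is separated and any two of its points lie in a common
affine open subset. So the squares $U\times U$, $U\in\cU$, form an affine
covering of $Y$ which is closed under intersections.

\begin{defn}[{[L], Sections 1 and 4}]
Let $\cA_X$ be a quasicoherent sheaf of algebras, and let $\cM_X$ be an
$\cA_X$-bimodule which is quasicoherent as a left $\cO_X$-module. The pair
$(\cA_X,\cM_X)$ is \emph{admissible} if the following conditions hold.

$(*)$ The sheaf $\cA^e_Y=p_1^*\cA_X\otimes_{\cO_Y}p_2^*\cA_X^o$ is a
quasicoherent sheaf of algebras on $Y$, in such a way that for $U,V\in\cU$
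the identification $\cA^e_Y(U\times V)=\cA_X(U)\otimes\cA_X(V)^o$ respects
the products and the maps from $\cO(U)\otimes\cO(V)$.

$(\star)$ For $\cF=\cA_X$ and $\cF=\cM_X$, for $U\in\cU$ and $f\in\cO(U)$,
restriction induces an isomorphism
$$\cO(U_f)\otimes_{\cO(U)}\cF(U)\otimes_{\cO(U)}\cO(U_f)\simeq\cF(U_f).$$
\end{defn}

\begin{lemma}
For an admissible pair there are $\tilde\cA_Y,\tilde\cM_Y\in\mu(\cA^e_Y)$
with $j_Y^*\tilde\cA_Y=\cA_\cU$ and $j_Y^*\tilde\cM_Y=\cM_\cU$.
\end{lemma}

\begin{proof}
Let $\cF$ be $\cA_X$ or $\cM_X$. On $U\times U$ take the module
$\cF(U)^\sim$. For $U'\subset U$ in $\cU$ there is a natural map
$\cF(U)^\sim|_{U'\times U'}\to\cF(U')^\sim$. By $(\star)$ for $U$ and for
$U'$, it is an isomorphism on each square $U_f\times U_f$ with
$f\in\cO(U)$ and $U_f\subset U'$. By prime avoidance, any two points of $U'$
lie in such a $U_f$, so these squares cover $U'\times U'$. The resulting
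isomorphisms are transitive, hence the modules $\cF(U)^\sim$ glue.
\end{proof}

\section{Cohomological description of the space of extensions}

Fix an admissible pair $(\cA_X,\cM_X)$.

\begin{lemma}
Restriction is an isomorphism $\exal(\cA_X,\cM_X)\to\exal(\cA_\cU,\cM_\cU)$.
\end{lemma}

\begin{proof}
Since $H^1(U,\cM_X)=0$ for $U\in\cU$, an extension of sheaves restricts to
an extension of presheaves. Since $\cU$ is a basis of the topology,
sheafification $B\mapsto B^+$ is an exact functor, and it gives a linear map
in the other direction. The canonical maps $B\to(B^+)_\cU$ and
$(\cB_\cU)^+\to\cB$ are morphisms of extensions, hence isomorphisms.
\end{proof}

The next two statements are proved in Section 5.

\begin{thm}
Let $\cR$ be a quasicoherent sheaf of algebras on a scheme $Z$, and let
$\cW$ be an affine open covering of $Z$ closed under pairwise intersections.
Let $j^*:\cR\md\to\cR_\cW\md$ be the restriction to presheaves on $\cW$.
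Then $\bbR j^*\cN=j^*\cN$ for $\cN\in\mu(\cR)$, and
$$\bbR j^*:D^b_{\mu(\cR)}(\cR)\to D^b(\cR_\cW)$$
is fully faithful. Here the source consists of the bounded complexes of
$\cR$-modules with cohomology in $\mu(\cR)$.
\end{thm}

\begin{prop}
$H^n(X,\cM_X)=H^n(\cU,\cM_\cU)$ for all $n$.
\end{prop}

\begin{proof}[Proof of the Main Theorem]
Part (i) is Lemma 4.1, and part (iii) is Proposition 4.3. Part (ii) is
Theorem 4.2 for $\cR=\cA^e_Y$ and the covering of $Y$ by the squares
$U\times U$, combined with Lemma 3.2. For (iv), apply Corollary 2.2 to
$(\cA_\cU,\cM_\cU)$ and rewrite its terms using (i)--(iii).
\end{proof}

In the same way all the terms of Corollary 2.2 can be read on $X$ and $Y$.
Indeed, $\Omega=j_Y^*\tilde\Omega$ for the quasicoherent module
$\tilde\Omega=\ker(\cA^e_Y\to\tilde\cA_Y)$. So (iv) is part of a long exact
sequence, and
$$\exal(\cA_X,\cM_X)=\Ext^1_{\cA^e_Y}(\tilde\Omega,\tilde\cM_Y).$$

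\begin{cor}
If $X$ is affine, then
$$\exal(\cA_X,\cM_X)=\Ext^2_{\cA^e_Y}(\tilde\cA_Y,\tilde\cM_Y)
=\exal(\cA_X(X),\cM_X(X)).$$
\end{cor}

\begin{proof}
The first equality follows from (iv) and Serre's theorem. For the second,
use Theorem 4.2 with $\cW=\{Y\}$, and then Corollary 2.2 for a poset with
one element.
\end{proof}

\section{Proof of Theorem 4.2 and Proposition 4.3}

Both follow from one lemma. Let $\cR$ be a sheaf of algebras on a
topological space $Z$, and let $\cW$ be an open covering of $Z$ closed under
pairwise intersections. Let $\cC$ be a presheaf of algebras on $\cW$ with a
homomorphism $\cC\to\cR_\cW$, and let $j^*:\cR\md\to\cC\md$ be the
restriction functor.

\begin{lemma}
Assume that $\cR_z$ is a flat right $\cC(W)$-module whenever
$z\in W\in\cW$. Then $j^*$ has an exact left adjoint $L$, with stalks
\begin{equation}\label{L}
(L\cP)_z=\varinjlim_{z\in W\in\cW}\cR_z\otimes_{\cC(W)}\cP(W).
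\end{equation}
If $\cN$ is an $\cR$-module with $H^q(W,\cN)=0$ for all $q>0$ and
$W\in\cW$, then $\bbR j^*\cN=j^*\cN$ and
$$\Ext^n_\cR(L\cP,\cN)=\Ext^n_\cC(\cP,j^*\cN)\quad\text{for all }n.$$
\end{lemma}

\begin{proof}
Let $L\cP$ be the sheaf associated with the presheaf
$$V\mapsto\varinjlim_{V\subset W\in\cW}\cR(V)\otimes_{\cC(W)}\cP(W),$$
where an empty colimit is $0$. An $\cR$-linear map from this presheaf to a
sheaf $\cN$ amounts to a compatible family of $\cC(W)$-linear maps
$\cP(W)\to\cN(W)$. So $L$ is left adjoint to $j^*$, and its stalks are given
by \eqref{L}. The colimit in \eqref{L} is filtered, because $\cW$ is a
covering closed under intersections. Each of its terms is exact in $\cP$.
Hence $L$ is exact, and so $j^*$ preserves injectives.

Let $\cN\to I^\bullet$ be an injective resolution. The complex
$I^\bullet(W)$ computes $H^\bullet(W,\cN)$, so under our assumption
$j^*I^\bullet$ is an injective resolution of $j^*\cN$. It remains to take
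cohomology in $\Hom_\cR(L\cP,I^\bullet)=\Hom_\cC(\cP,j^*I^\bullet)$.
\end{proof}

\begin{proof}[Proof of Proposition 4.3]
Apply the lemma with $Z=X$, $\cW=\cU$, $\cR=k_X$ the constant sheaf,
$\cC=\cP=k_\cU$ and $\cN=\cM_X$. The vanishing hypothesis is Serre's
theorem, and $Lk_\cU=k_X$ by \eqref{L}.
\end{proof}

\begin{proof}[Proof of Theorem 4.2]
Apply the lemma with $\cC=\cR_\cW$. Flatness holds by \eqref{stalk}. For
$\cN\in\mu(\cR)$, Serre's theorem gives $\bbR j^*\cN=j^*\cN$. Moreover, by
\eqref{stalk} every term of the colimit \eqref{L} for $\cP=j^*\cN$ is
$\cN_z$. So the counit $Lj^*\cN\to\cN$ is an isomorphism.

Since $L$ is exact, it is left adjoint to $\bbR j^*$ on bounded below
derived categories. Let $\cF\in D^b_{\mu(\cR)}(\cR)$. By the previous
paragraph and the truncation triangles, $\bbR j^*\cF$ is bounded and the
counit $L\bbR j^*\cF\to\cF$ is an isomorphism. Hence
$$\Hom(\bbR j^*\cF,\bbR j^*\cG)=\Hom(L\bbR j^*\cF,\cG)=\Hom(\cF,\cG)$$
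for every $\cG\in D^b_{\mu(\cR)}(\cR)$.
\end{proof}

This completes the proof of the Main Theorem.

\section{Deformations of differential operators}

In this section $k$ has characteristic zero, $X$ is a smooth quasiprojective
variety, and $D_X$ is its sheaf of differential operators.

\subsection{Extensions of $\cO_X$ by $D_X$}
The pair $(\cO_X,D_X)$ is admissible, since
$D_X(U_f)=\cO(U_f)\otimes_{\cO(U)}D_X(U)=D_X(U)\otimes_{\cO(U)}\cO(U_f)$.
For this pair $\cA^e_Y=\cO_Y$, and $\tilde\cA_Y$ is the structure sheaf
$\cO_\Delta$ of the diagonal.

\begin{lemma}
If $H^1(X,D_X)=H^2(X,\cO_X)=0$, then $\exal(\cO_X,D_X)=0$.
\end{lemma}

\begin{proof}
By part (iv) of the Main Theorem it is enough to show that
$\Ext^2_{\cO_Y}(\cO_\Delta,\tilde D_Y)=H^2(X,\cO_X)$. The sheaves
$\sExt^q(\cO_\Delta,\tilde D_Y)$ are supported on $\Delta$. Let $U\in\cU$
have \'etale coordinates $x_1,\dots,x_d$. At each point of
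$\Delta\cap(U\times U)$ the functions $x_i\otimes1-1\otimes x_i$ form a
regular sequence generating the ideal of $\Delta$. So the stalks of these
sheaves are localizations of the Koszul cohomology of the operators
$\ad x_i$ on $D_X(U)$.

Identify $D_X(U)$ with $\cO(U)[\xi_1,\dots,\xi_d]$ by
$f\partial^\alpha\mapsto f\xi^\alpha$. Then
$\ad x_i=-\partial/\partial\xi_i$, and the Koszul complex is the polynomial
de Rham complex in the variables $\xi$. Its only cohomology is $\cO(U)$, in
degree $0$. Thus $\sExt^q(\cO_\Delta,\tilde D_Y)=0$ for $q>0$, and the
inclusion $\cO_X\subset D_X$ identifies $\cO_\Delta$ with
$\sHom(\cO_\Delta,\tilde D_Y)$. The claim follows.
\end{proof}

\subsection{Induced deformations}
Put $k_n=k[t]/(t^{n+1})$, and let $\gr$ refer to the filtration by powers of
$t$. A \emph{deformation of order $n$} of $\cA_X$ is a sheaf of
$k_n$-algebras $\cB$ with an isomorphism $\gr\cB\simeq\cA_X\otimes k_n$. It
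is \emph{trivial} if this isomorphism comes from an isomorphism of
$k_n$-algebras $\cB\simeq\cA_X\otimes k_n$.

Let $\cB$ be a deformation of $\cO_X$. Let $D(\cB)\subset\sEnd_{k_n}(\cB)$
be its sheaf of differential operators, defined by the vanishing of iterated
commutators with left multiplications. Suppose that the natural map
$\gr D(\cB)\to\sEnd_{k_n}(\gr\cB)$ is an isomorphism onto $D_X\otimes k_n$.
Then $D(\cB)$ is a deformation of $D_X$, called \emph{induced} ([L],
Section 9.3).

\begin{thm}
If $H^1(X,D_X)=H^2(X,\cO_X)=0$, then every induced deformation of $D_X$, of
any order, is trivial.
\end{thm}

\begin{proof}
Let $\cE=D(\cB)$ be an induced deformation of order $n$.

\medskip
\noindent{\it Step 1. The inclusion $\cO_X\subset D_X$ lifts to an algebra
homomorphism $s:\cO_X\to\cE$.} Suppose that it has been lifted to
$\cE/t^r\cE$, where $1\le r\le n$. The pullback of
$\cE/t^{r+1}\cE\to\cE/t^r\cE$ along this lift is an algebra extension of
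$\cO_X$ by $t^r\cE/t^{r+1}\cE=D_X$. It splits by Lemma 6.1, and a splitting
gives a lift to $\cE/t^{r+1}\cE$.

\medskip
\noindent{\it Step 2.} Consider the map
$$\cO_X\otimes k_n\to\cB,\qquad f\otimes c\mapsto c\,s(f)(1_\cB).$$
It induces the identity on $\gr$, so it is an isomorphism of $k_n$-modules.
We use it to view $\cE$ as a subalgebra of $\sEnd_k(\cO_X)\otimes k_n$. Then
$s(f)$ becomes multiplication by $f$, and $\cE$ reduces to $D_X$ modulo $t$.

\medskip
\noindent{\it Step 3. $\cE=D_X\otimes k_n$.} Let $U\in\cU$, and let
$I\subset\cO(U)\otimes\cO(U)$ be the ideal of the diagonal. By definition,
the differential operators on $U$ are the endomorphisms of $\cO_U$ killed by
a power of $I$. The $\cO(U)$-bimodule $\cE(U)$ has a finite filtration whose
quotients embed in $D_X(U)$. Since $I$ is finitely generated, it follows
that every element of $\cE(U)$ is killed by a power of $I$. Hence
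$\cE\subset D_X\otimes k_n$. This inclusion is surjective modulo the
nilpotent element $t$, so it is an equality. The identification induces the
identity on $\gr$, by Step 2.
\end{proof}

\begin{cor}[{[L], Theorem 9.11}]
Let $X=G/B$ be the flag variety of a complex simple algebraic group. Then
every induced deformation of $D_X$ is trivial.
\end{cor}

\begin{proof}
As in [L], we use the theorem of Beilinson and Bernstein ([BB]):
$H^q(X,\cN)=0$ for $q>0$ and every $D_X$-module $\cN$ which is quasicoherent
over $\cO_X$. Take $\cN=D_X$ and $\cN=\cO_X$, and apply Theorem 6.2.
\end{proof}

\end{document}
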